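\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tint}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Quasianalyticity and trivial Jensen measures for $R(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Swiss cheese set $X$ such that $R(X)$ has only trivial Jensen measures, although the zero set of every non-zero function in $R(X)$ has length zero. Thus regularity fails at every point of $X$; Feinstein and Yang had obtained failure on a subset of positive area. This answers a question raised by Feinstein in 2001. For classical Swiss cheese sets with only trivial Jensen measures, we show that the zero sets can be made null off the boundary circles for the Hausdorff measure with gauge $\varphi$ if and only if $\liminf_{t\to0}\varphi(t)\log(1/t)=0$. We also determine the compact sets on which regularity can fail when all Jensen measures are trivial, give a counterexample to the peak point conjecture which is an integral domain, and answer a question of Feinstein and Yang about R-points.
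\end{abstract}

\maketitle

\section{Introduction}

In \cite{F}, Feinstein showed that the algebra $R(X)$ of a compact plane set $X$ can fail to be regular even when all of its Jensen measures are trivial. (The terminology is explained in Section~\ref{prelim}.) In his example regularity fails along a line segment. Feinstein and Yang \cite[Theorem~4.7]{FY} enlarged the exceptional set to one of positive area, and Feinstein and Morley \cite{FM} later gave an example in which the space is locally connected and the algebra is essential. Feinstein had asked for much more \cite[Question~3]{F}: can $R(X)$, with $X$ of positive area, have only trivial Jensen measures and yet be \emph{quasianalytic}, in the sense that no non-zero function in it vanishes on a set of positive area? He also asked this with relatively open sets in place of sets of positive area. As far as we know, both forms of the question have remained open. The constructions in \cite{F,FY} cannot settle them, because they remove Jensen measures by creating non-zero functions which vanish on open sets.

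In Section~\ref{main} we answer both forms positively. Our main result, Theorem~\ref{Main}, gives a classical Swiss cheese set $X$, of area as close to $\pi$ as we wish, such that $R(X)$ has only trivial Jensen measures and the zero set of each non-zero function in $R(X)$ has \emph{length} zero. The exceptional set is then the whole of $X$. Off the boundary circles the zero sets can be made to have Hausdorff dimension zero, and indeed to be null for any prescribed gauge $\varphi$ with $\liminf_{t\to0}\varphi(t)\log(1/t)=0$. In Section~\ref{sharp} we prove that this condition on $\varphi$ is necessary.

In Section~\ref{exceptional} we characterise the compact sets $K$ which occur as the set of points of discontinuity for some $R(X)$ with only trivial Jensen measures. They are those for which $R(K)$ has only trivial Jensen measures and no component of $K$ is a single point. In Section~\ref{peak} we obtain a natural uniform algebra on a compact subset of $\C^2$ for which every point is a peak point, but in which no non-zero function vanishes on a non-empty open set. This strengthens \cite[Corollary~8]{F}, where the conclusion is non-regularity. Section~\ref{Rpoints}, which is independent of the others, gives a negative answer to \cite[Question~4.8]{FY}.

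Each of the two properties combined in our main theorem has a long history. Nowhere dense sets on which limits of rational functions have a unique continuation property go back to Keldysh, Sinanyan, Brennan \cite{Br73} and Gonchar; see the survey \cite{Br24}. Uniqueness from sets of positive area or length is therefore not in itself new, and we borrow from this tradition the idea of deducing uniqueness from very rapid approximation by holomorphic functions. Earlier Swiss cheese sets with only trivial Jensen measures are listed in \cite{F}, and the device of spacing poles evenly around a circle is familiar from \cite{McK,Ko}. The two properties can be combined because a ring of discs of radius $r$ obstructs Jensen measures as soon as the number of discs is a large multiple of $\log(1/r)$. The sum of the radii can then be as small as the uniqueness argument demands.

\section{Preliminaries}\label{prelim}

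We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and put $\Delta=D(0,1)$ and $\T=\partial\Delta$. A disc is \emph{rational} if $a\in\Q+\Q i$ and $r\in\Q$. For a function $f$, the zero set is $Z(f)$, and $\abs f_E$ is the supremum of $\abs f$ on $E$. Compact plane sets are assumed to be non-empty. For such a set $X$, the rational functions with no poles on $X$ form the algebra $R_0(X)$, whose closure in $C(X)$ is $R(X)$.

A unital Banach function algebra $A$ on a compact space $X$ is \emph{natural} if all of its characters are point evaluations; $R(X)$ is always natural. For $x\in X$, let $M_x$ and $J_x$ be the ideals of functions in $A$ which vanish at $x$ and near $x$, respectively, and let $h(J_x)$ be the set of common zeros of $J_x$. Following \cite{FS}, we call $x$ an \emph{R-point} if $h(J_x)=\{x\}$, and a \emph{point of continuity} if $x\notin h(J_y)$ for all $y\ne x$. If $x\in h(J_y)$ for some $y\ne x$, then $x$ is a \emph{point of discontinuity}. A natural algebra is \emph{regular} when every point is an R-point.

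A \emph{Jensen measure} for a character $\chi$ of a uniform algebra $A$ on $X$ is a regular Borel probability measure $\mu$ on $X$ with
\[
\log\abs{\chi(f)}\le\int_X\log\abs f\,{\rm d}\mu\qquad(f\in A).
\]
Equality holds when $f$ is invertible. Every character has a Jensen measure \cite[p.~33]{G}. The point mass at $x$ is the \emph{trivial} Jensen measure for evaluation at $x$. We shall use the following results, which are \cite[Theorem~3.2]{FS} and \cite[Lemma~2.1]{FY}.

\begin{proposition}\label{known}
Let $A$ be a natural Banach function algebra on $X$, and let $x\in X$.
\begin{enumerate}
\item[(a)] The set $h(J_x)$ is connected.
\item[(b)] If $A$ is a uniform algebra and $\mu$ is a non-trivial Jensen measure for $x$, then $x$ is a point of discontinuity, and no other point of the closed support of $\mu$ is an R-point.
\end{enumerate}
\end{proposition}

Our \emph{Swiss cheese sets} have the form $X=\overline\Delta\setminus\bigcup_jD_j$, for a countable family of open discs $D_j$. We call $X$ \emph{classical} if the closed discs $\overline{D_j}$ are pairwise disjoint, lie in $\Delta$, and have summable radii. In that case $\Gamma=\Gamma(X)$ denotes the union of the \emph{boundary circles} $\T$ and $\partial D_j$; note that $\Gamma\subseteq X$. A classical Swiss cheese set with finitely many deleted discs (possibly none) will be called a \emph{circular region}. Its interior is connected and is dense in it.

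A \emph{gauge} is a continuous, non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The content $\HH^\varphi_\infty(E)$ is the infimum of $\sum_i\varphi(t_i)$ over all countable covers of $E$ by discs with radii $t_i$. It is countably subadditive and has the same null sets as the Hausdorff measure $\HH^\varphi$. For $\varphi(t)=t$ these are the sets of \emph{length zero}.

Our uniqueness results rest on the following form of the identity theorem. The point is that $\eta$ does not depend on $g$.

\begin{lemma}\label{small}
Let $L$ be a compact subset of a connected open set $V\subseteq\C$, let $\varphi$ be a gauge, and let $M,\delta>0$. Then the following hold for all sufficiently small $\eta>0$.
\begin{enumerate}
\item[(a)] If $g$ is holomorphic on $V$, $\abs g_V\le M$, and $\abs g\le\eta$ on a set $E\subseteq L$ with $\HH^\varphi_\infty(E)\ge\delta$, then $\abs g\le\delta$ on $L$.
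\item[(b)] Suppose that $V=\tint Y$ for a circular region $Y$. If $g\in R(Y)$, $\abs g_Y\le M$, and $\abs g\le\eta$ on a closed set $E\subseteq\partial Y$ of arc length at least $\delta$, then $\abs g\le\delta$ on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, there are counterexamples $g_k,E_k$ with $\eta=1/k$. By Montel's theorem, a subsequence of $(g_k)$ converges locally uniformly on $V$ to a function $g$ with $\abs g_L\ge\delta$. We work along this subsequence.

In (a), $g$ has finitely many zeros in $L$. Cover them by open discs whose radii satisfy $\sum\varphi(t_i)<\delta$. These discs cover $E_k$ for large $k$, which is a contradiction.

In (b), take $z_0\in L$ with $g(z_0)\ne0$. Harmonic measure for $z_0$ dominates $b$ times arc length on $\partial Y$, for some $b>0$. Hence $\log\abs{g_k(z_0)}\le\log^+M-b\delta\log k\to-\infty$, again a contradiction.
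\end{proof}

\section{Trivial Jensen measures with quasianalyticity}\label{main}

Throughout this section $\varphi$ is a gauge such that
\begin{equation}\label{gauge}
\liminf_{t\to0}\varphi(t)\log(1/t)=0 .
\end{equation}
Replacing $\varphi(t)$ by $\varphi(t)+t$ preserves \eqref{gauge} and only strengthens our conclusions, so we assume that $\varphi(t)\ge t$.

Every disc that we delete will be written as $D(a,s^2)$ with $0<s\le1/2$. We call $D(a,s)$ its \emph{halo} and $\varphi(s)$ its \emph{cost}. A point outside the halo is at distance at least $s/2$ from the disc.

We start with an elementary estimate.

\begin{lemma}\label{roots}
Let $N\ge2$ and $0<t\le1/2$. If $w\in\C$ is at distance at least $t$ from every $N$th root of unity, then
\[
\bigl\lvert\,\log\abs{w^N-1}-N\log^+\abs w\,\bigr\rvert\le\log(2/t).
\]
\end{lemma}

\begin{proof}
Put $u=w^N-1$. If $\abs u\le1/2$, then $w=\zeta(1+u)^{1/N}$, where $\zeta^N=1$ and the principal branch is used. The derivative of $v\mapsto(1+v)^{1/N}$ has modulus at most $2/N\le1$ for $\abs v\le1/2$, so $t\le\abs{w-\zeta}\le\abs u$. Thus $\abs u\ge t$ in all cases. With $m=\max\{1,\abs w^N\}$, we now have $\abs u\le2m$ and $m\le1+\abs u\le2\abs u/t$, as required.
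\end{proof}

For a disc $B=D(c,R)$, set $u_B(z)=\log^+(\abs{z-c}/R)$. The next lemma takes over the role played by McKissick's lemma in \cite{F,FY}.

\begin{lemma}\label{ring}
Let $Y$ be a circular region, let $B$ be an open disc, and let $\delta,\eta>0$. Then we can delete from $Y$ finitely many discs, of total cost less than $\eta$ and with pairwise disjoint halos contained in $Y$, so that on the resulting circular region $Y'$ we have
\[
\Bigl\lvert\frac1N\log\abs q-u_B\Bigr\rvert\le\delta
\]
for some $N\in\N$ and some polynomial $q$ with no zeros on $Y'$.
\end{lemma}

\begin{proof}
Let $B=D(c,R)$. For small $s>0$ put $N=\lceil(2/\delta)\log(2R/s^2)\rceil$. As $s\to0$ we have $N\to\infty$ and $Ns\to0$, while $\liminf N\varphi(s)=0$ by \eqref{gauge}. The set of points within distance $s$ of $\partial Y$ has area at most $Cs$ for $s\le1/2$, where $C$ depends only on $Y$. We can therefore fix $s\le1/2$ such that
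\[
N\ge2,\quad s^2\le R/2,\quad N\varphi(s)<\eta,\quad s<R\sin(\pi/N),\quad CNs<\pi(\delta R/2)^2 .
\]
By the last inequality, there is $c'\in D(c,\delta R/2)$ such that none of the $N$ points $a_j=c'+Re^{2\pi ij/N}$ is within distance $s$ of $\partial Y$. The discs $D(a_j,s)$ are pairwise disjoint, and each is either contained in $Y$ or disjoint from $Y$. For those of the first kind, delete $D(a_j,s^2)$. The total cost is less than $\eta$.

Set $w=(z-c')/R$ and $q(z)=w^N-1$. Each $z\in Y'$ is at distance at least $s^2$ from all of the $a_j$. By Lemma~\ref{roots} with $t=s^2/R$, the number $N^{-1}\log\abs{q(z)}$ is within $\delta/2$ of $\log^+\abs w$. Since $w\mapsto\log^+\abs w$ has Lipschitz constant $1$, this in turn is within $\delta/2$ of $u_B(z)$.
\end{proof}

We now describe the construction. Let $(B_n)_{n\ge0}$ be a sequence of rational discs in which every rational disc appears infinitely often, and put $X_0=\overline\Delta$. Suppose that the circular region $X_n$ has been obtained. Let $d_n$ be the least of $1/(n+1)$ and the numbers $s/2$, where $s$ runs through the radii of the halos of the discs deleted so far, and set
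\[
L_n=\{z\in\C:\dist(z,\C\setminus X_n)\ge d_n\}.
\]
Next choose a \emph{tolerance} $\eta_n$ with $0<\eta_n\le1/(n+3)$. This choice is left free for the moment, and may depend on $X_n$ and $L_n$. Obtain $X_{n+1}$ from Lemma~\ref{ring}, with
\[
Y=X_n,\qquad B=B_n,\qquad\delta=\frac1{n+1},\qquad\eta=\min_{0\le k\le n}2^{k-n-1}\eta_k .
\]
Finally, set $X=\bigcap_nX_n$.

The discs which make up $X_n\setminus X$ have total cost at most $\eta_n$. In particular $X$ is a classical Swiss cheese set, and the sum of the radii of the deleted discs is at most $\eta_0$. Let $H_n$ be the union of the halos of the discs in $X_n\setminus X$. The sets $H_n$ decrease, and
\begin{equation}\label{halos}
\HH^\varphi_\infty(H_n)\le\eta_n,\qquad\partial X_n\subseteq X_n\setminus H_n\subseteq X .
\end{equation}
We define subsets of $X$ by
\[
G_m=\bigcap_{n\ge m}(L_n\setminus H_n),\qquad G=\bigcup_{m\ge0}G_m .
\]

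\begin{lemma}\label{always}
For every choice of the tolerances, the following hold.
\begin{enumerate}
\item[(a)] $R(X)$ has only trivial Jensen measures.
\item[(b)] Every non-empty, relatively open subset of $X$ has positive area.
\item[(c)] $\HH^\varphi(X\setminus(\Gamma\cup G))=0$, and $G$ is dense in $X$.
\item[(d)] For each $f\in R(X)$ and $n\ge0$ there is $g\in R_0(X_n)$ such that $\abs{f-g}\le3\eta_n\abs f_X$ on $X_n\setminus H_n$ and $\abs g_{X_n}\le2\abs f_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu$ be a Jensen measure for $x\in X$, and let $B$ be a rational disc containing $x$. By construction, $u_B$ is a uniform limit on $X$ of functions $N^{-1}\log\abs q$ with $q$ invertible in $R(X)$. Hence $\int u_B\,{\rm d}\mu=u_B(x)=0$, and so $\mu$ is supported in $\overline B$. As $B$ can be arbitrarily small, $\mu$ is trivial.

(b) Let $x\in X$ and $0<r<1$, and take $n$ with $\eta_n<r/4$. The connected open set $\tint X_n$ meets $D(x,r/4)$ and is not contained in $D(x,r)$. So $D(x,r)\cap\tint X_n$ contains a polygonal arc $\gamma$ whose endpoints are at least $r/2$ apart. It also contains $\gamma+v$ for all sufficiently small $v\in\C$. The diameters of the discs in $X_n\setminus X$ have sum at most $2\eta_n<r/2$. Projecting onto the line through the endpoints, we see that each of these translates meets $X$ in a set of positive length. Integration in $v$ and Fubini's theorem show that $X\cap D(x,r)$ has positive area.

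(c) Let $z\in X\setminus\Gamma$, and suppose that $z\notin H_m$ for some $m$. Then $d=\dist(z,\C\setminus X_m)$ is positive, and $z$ is at distance at least $s/2$ from each deleted disc $D(a,s^2)$ in $X_m\setminus X$. Hence $z\in L_n\setminus H_n$ whenever $n\ge m$ and $1/(n+1)\le d$, so $z\in G$. Thus $X\setminus(\Gamma\cup G)\subseteq\bigcap_nH_n$, which is $\HH^\varphi$-null by \eqref{halos}. In particular $X\setminus G$ has area zero, and so $G$ is dense by (b).

(d) We may assume that $\abs f_X=1$. Choose $f_0\in R_0(X)$ with $\abs{f_0}_X\le1$ and $\abs{f-f_0}_X\le\eta_n$. For each deleted disc $D=D(a,s^2)$ in $X_n\setminus X$, let $p_D$ be the sum of the principal parts of $f_0$ at its poles in $D$. Only finitely many $p_D$ are non-zero. For $z$ outside the halo of $D$,
\[
\abs{p_D(z)}=\Bigl\lvert\frac1{2\pi i}\int_{\partial D}\frac{f_0(\zeta)}{z-\zeta}\,{\rm d}\zeta\Bigr\rvert\le\frac{s^2}{s/2}\le2\varphi(s).
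\]
So $g=f_0-\sum_Dp_D$ lies in $R_0(X_n)$, and $\abs{f-g}\le3\eta_n\le1$ on $X_n\setminus H_n$. This set contains $\partial X_n$, so $\abs g_{X_n}\le2$ by the maximum principle.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{Main}
Let $\varphi$ be a gauge satisfying \eqref{gauge}, and let $\varepsilon>0$. Then there is a classical Swiss cheese set $X$, for which the sum of the radii of the deleted discs is less than $\varepsilon$, with the following properties.
\begin{enumerate}
\item[(a)] $R(X)$ has only trivial Jensen measures.
\item[(b)] Every non-empty, relatively open subset of $X$ has positive area.
\item[(c)] For every non-zero $f\in R(X)$, the set $Z(f)$ has length zero, and $\HH^\varphi(Z(f)\setminus\Gamma)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the construction, take each $\eta_n<\varepsilon$ so small that both parts of Lemma~\ref{small} hold with
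\[
Y=X_n,\quad V=\tint X_n,\quad L=L_n,\quad M=2,\quad\delta=1/(n+1),\quad\eta=3\eta_n .
\]
By Lemma~\ref{always}, only (c) remains to be proved. Let $f\in R(X)$ with $\abs f_X\le1$, and let $g_n\in R_0(X_n)$ be the approximants given by Lemma~\ref{always}(d).

Suppose first that $\HH^\varphi(Z(f)\setminus\Gamma)>0$. By Lemma~\ref{always}(c), there is an $m$ such that $E=Z(f)\cap G_m$ has $\HH^\varphi_\infty(E)>0$. For $n\ge m$ we have $E\subseteq L_n\setminus H_n$, and so $\abs{g_n}\le3\eta_n$ on $E$.

Suppose instead that $Z(f)\cap\Gamma$ has positive length. Then so does $E=Z(f)\cap\partial X_m$ for some $m$. For $n\ge m$ we have $E\subseteq\partial X_n$, and again $\abs{g_n}\le3\eta_n$ on $E$.

In either case, Lemma~\ref{small} shows that $\abs{g_n}\le1/(n+1)$ on $L_n$ for all large $n$. For these $n$,
\[
\abs{f(z)}\le\frac1{n+1}+3\eta_n\qquad(z\in L_n\setminus H_n).
\]
Thus $f$ vanishes on the dense set $G$, and so $f=0$.

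Consequently, if $f\ne0$, then $Z(f)\cap\Gamma$ has length zero and $Z(f)\setminus\Gamma$ is $\HH^\varphi$-null. The latter set also has length zero, because $\varphi(t)\ge t$.
\end{proof}

\begin{corollary}\label{Cor}
There are classical Swiss cheese sets $X$, of area arbitrarily close to $\pi$, such that $R(X)$ is quasianalytic, has only trivial Jensen measures, and satisfies $J_x=\{0\}$ for all $x\in X$. In particular, $R(X)$ is an integral domain with no R-points and no points of continuity. Moreover, $Z(f)\setminus\Gamma$ has Hausdorff dimension zero for every non-zero $f\in R(X)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Main} to a gauge which equals $(\log(1/t))^{-2}$ for small $t$. By (b) and (c), non-zero functions have nowhere dense zero sets. Hence each $J_x$ is zero, and a product of two non-zero functions is non-zero. The last assertion holds because, for each $\alpha>0$, we have $t^\alpha\le\varphi(t)$ for small $t$.
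\end{proof}

This answers both forms of \cite[Question~3]{F}. The example also has the additional properties obtained in \cite{FM}. Indeed, $R(X)$ is essential because each $J_x$ is zero. Also $X$ has empty interior, by Theorem~\ref{Main}(a), so it is homeomorphic to the Sierpi\'nski carpet by Whyburn's theorem \cite{Wh}, and hence is locally connected.

\section{The size of the zero sets}\label{sharp}

In this section we show that Theorem~\ref{Main}(c) is best possible. On the boundary circles this follows from Fatou's theorem \cite[Chapter~6]{Hof}: for each closed set $E\subseteq\T$ of length zero, some function in the disc algebra equals $1$ on $E$ and has modulus less than $1$ on $\overline\Delta\setminus E$. Thus every such $E$ is a zero set for $R(X)$.

Off the boundary circles we need some potential theory. The \emph{fine topology} is the weakest topology making all superharmonic functions continuous. A set $E$ is \emph{thin} at a point $x\notin E$ if $x$ is not in its fine closure. Equivalently, there is a superharmonic function $v$ on a disc $V$ centred at $x$, with $v(x)<1$ and $v\ge1$ on $E\cap V$. We use the following standard facts, in which $\capa$ is logarithmic capacity.

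\begin{enumerate}
\item[(P1)] If an $F_\sigma$ set $E$ is thin at $x$, then $\sum_nn/\log(2/\capa E_n)<\infty$, where $E_n=\{z\in E:2^{-n}<\abs{z-x}\le2^{1-n}\}$ (Wiener's criterion, \cite[Section~5.4]{Ra}).
\item[(P2)] If $E$ is thin at $x$, then there are arbitrarily small circles centred at $x$ which miss $E$ \cite[Section~7.3]{AG}.
\item[(P3)] If $X$ is a compact plane set and $\C\setminus X$ is thin at $x\in X$, then $x$ has a non-trivial Jensen measure for $R(X)$ (\cite{DG}; see also \cite[p.~319]{GL}).
\item[(P4)] For $E\subseteq\overline\Delta$, let $\omega(E)$ be the infimum of $v(2)$ over the non-negative superharmonic functions $v$ on $D(0,3)$ with $v\ge1$ on $E$. Then $\omega$ is monotone, vanishes exactly on the polar sets, and is continuous along increasing sequences of sets and decreasing sequences of compact sets \cite[Sections~5.3 and~5.7]{AG}.
\item[(P5)] A compact set which is null for a gauge equal to $1/\log(1/t)$ near $0$ is polar \cite[Section~5.9]{AG}.
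\end{enumerate}
It is immediate from its definition that $\omega$ takes the same value on a set and on its fine closure.

Let $X$ be a classical Swiss cheese set such that $R(X)$ has only trivial Jensen measures. There must be infinitely many deleted discs $D_j=D(a_j,r_j)$, $j\ge1$. Put $C_0=\T$ and $C_j=\partial D_j$. With $\mathcal C$ denoting the middle-thirds Cantor set, let
\[
S_j=\{a_j+r_je^{i(p+qt)}:p,q\in\Q,\ t\in\mathcal C\},\qquad S^{(k)}=\bigcup_{j>k}S_j .
\]
Each $S_j$ is a countable union of compact subsets of $C_j$ of length zero.

\begin{lemma}\label{finedense}
For each $k\ge0$, the fine closure $F$ of $S^{(k)}$ contains $X$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ has positive capacity, and bi-Lipschitz maps change capacity by a bounded factor. So there is $b>0$ such that each short arc of $C_j$, of length $\ell$, contains a compact subset of $S_j$ of capacity at least $b\ell$. By (P1), $F$ contains $C_j$ for all $j>k$.

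Suppose that $x\in X\setminus\Gamma$ is not in $F$. Since $F$ is finely closed, there is a superharmonic function $v$ on a disc $V$ about $x$ with $v(x)<1$ and $v\ge1$ on $F\cap V$. As $r_j\to0$, there is a smaller disc $V'\subseteq\Delta$ about $x$ such that every $D_j$ which meets $V'$ has $j>k$ and $\overline{D_j}\subseteq V$. By the minimum principle, $v\ge1$ on these discs, and hence on $V'\setminus X$. This contradicts (P3). Thus $F\supseteq X\setminus(C_0\cup\dots\cup C_k)$.

Finally, suppose that $x\in C_l\setminus F$ for some $l\le k$. By (P2), there is a circle about $x$ which misses $F$, crosses $C_l$, and misses the other circles among $C_0,\dots,C_k$. Let $\gamma$ be the open arc of this circle which lies outside $\overline{D_l}$ (inside $\Delta$, if $l=0$). Then $\gamma$ is a connected subset of $\Delta\setminus X$, so it lies in a single disc $D_j$ with $j\ne l$. Its endpoints lie in $\overline{D_j}\cap C_l$, which is empty. This contradiction completes the proof.
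\end{proof}

\begin{theorem}\label{nonpolar}
Let $X$ be a classical Swiss cheese set such that $R(X)$ has only trivial Jensen measures. Then some non-zero $f\in R(X)$ vanishes on a non-polar compact subset of $X\setminus\Gamma$.
\end{theorem}

\begin{proof}
Put $U_0=\Delta$. Since $U_0\cap X$ contains a circle, we can fix $c$ with $0<c<\omega(U_0\cap X)$. Suppose that $U_k$ is an open set with $\omega(U_k\cap X)>c$. By Lemma~\ref{finedense}, the fine closure of $U_k\cap S^{(k)}$ contains $U_k\cap X$, so $\omega(U_k\cap S^{(k)})>c$. By (P4), there is a compact set $E_k\subseteq U_k\cap S^{(k)}$, meeting only finitely many of the circles $C_j$, with $\omega(E_k)>c$.

For each of these circles, Fatou's theorem and composition with $z\mapsto r_j/(z-a_j)$ give $p_j\in R(X)$ with $p_j=1$ on $E_k\cap C_j$ and $\abs{p_j}<1$ elsewhere on $X$. For $t>0$, the principal branch of $w^t$ is a uniform limit of polynomials on the disc $\abs{w-1/2}\le1/2$. So
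\[
f_k=\prod_j\Bigl(\frac{1-p_j}2\Bigr)^t
\]
belongs to $R(X)$, has norm at most $1$, and vanishes on $E_k$. Take $t$ so small that $\abs{1-f_k}\le2^{-k-2}$ on $X\setminus U_k$. Then choose an open set $U_{k+1}\supseteq E_k$, with closure in $U_k\setminus C_k$, such that $\abs{f_k}\le1/2$ on $U_{k+1}\cap X$. Since $\omega(U_{k+1}\cap X)>c$, the induction continues.

The product $P_k=f_0\cdots f_{k-1}$ has norm at most $1$, and $\abs{P_k}\le2^{-k}$ on $U_k\cap X$. Considering $U_k\cap X$ and $X\setminus U_k$ separately, we obtain $\abs{P_{k+1}-P_k}_X\le2^{1-k}$. So $(P_k)$ converges to some $f\in R(X)$. On $\T$ we have $\abs{1-f}\le\sum_k2^{-k-2}=1/2$, so $f\ne0$. Also $f$ vanishes on the compact set $E=\bigcap_k(\overline{U_k}\cap X)$, which misses every $C_k$. By (P4), $\omega(E)\ge c$, and so $E$ is not polar.
\end{proof}

Combining Theorems~\ref{Main} and~\ref{nonpolar} with (P5), we obtain the exact threshold.

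\begin{corollary}
For a gauge $\varphi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\liminf_{t\to0}\varphi(t)\log(1/t)=0$;
\item[(b)] there is a classical Swiss cheese set $X$ such that $R(X)$ has only trivial Jensen measures and $\HH^\varphi(Z(f)\setminus\Gamma)=0$ for every non-zero $f\in R(X)$.
\end{enumerate}
\end{corollary}

\section{Prescribing the points of discontinuity}\label{exceptional}

Given a compact set $K\subseteq\Delta$, the construction in \cite[Theorem~4.5]{FY} makes regularity fail along the line segments in $K$. We show here that it can be made to fail along every component of $K$, including those which contain no arcs. We keep the scheme of that construction, but use Lemma~\ref{small} instead of the Denjoy--Carleman theorem. We need McKissick's lemma \cite{McK}, in the form proved by K\"orner \cite{Ko}.

\begin{lemma}\label{MK}
Given an open disc $B$ and $\varepsilon>0$, there is a union $U$ of a sequence of open discs in $B$, whose radii have sum less than $\varepsilon$, with the following property. Some uniform limit on $\C\setminus U$ of rational functions with poles in $U$ is zero on $\C\setminus B$ and has no zeros on $B\setminus U$.
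\end{lemma}

\begin{theorem}\label{prescribe}
For each compact plane set $K\subseteq\Delta$ there is a Swiss cheese set $X\supseteq K$ such that, for the algebra $R(X)$:
\begin{enumerate}
\item[(a)] the points of $X\setminus K$ are R-points and points of continuity;
\item[(b)] for each $x\in K$, the set $h(J_x)$ is the component of $K$ containing $x$;
\item[(c)] if $R(K)$ has only trivial Jensen measures, then so does $R(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(B_n)_{n\ge1}$ now list the rational discs whose closures miss $K$. Put
\[
d_n=\dist(K,\T\cup B_1\cup\dots\cup B_n),\qquad V_n=\{z:\dist(z,K)<d_n/2\}.
\]
The set $V_n$ has finitely many components $V$, and each $K\cap V$ is compact. Choose $\eta_n\in(0,1/n]$ for which Lemma~\ref{small}(a) holds for all these $V$, with $L=K\cap V$, $\varphi(t)=t$, $M=4/d_n$ and $\delta=1/n$. Then choose $\varepsilon_m>0$ such that
\[
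\sum_{m\ge1}\varepsilon_m\le1,\qquad\sum_{m>n}\frac{\varepsilon_m}{d_m}\le\frac{\eta_n}2\quad(n\ge1).
\]
Form $X$ by deleting from $\overline\Delta$ the discs which Lemma~\ref{MK} provides for the pairs $B_m,\varepsilon_m$.

If $x\in X\setminus K$ and $y\in X\setminus\{x\}$, choose $m$ with $x\in B_m$ and $y\notin\overline{B_m}$. The corresponding function in Lemma~\ref{MK} lies in $J_y\setminus M_x$. So $x$ is a point of continuity. By Proposition~\ref{known}(a), it follows that, for every $x\in X$, the set $h(J_x)$ is a connected subset of $K\cup\{x\}$ containing $x$. This proves (a) and one inclusion in (b).

For the other inclusion, let $Q\ne\{x\}$ be the component of $K$ containing $x$, and let $f\in J_x$ with $\abs f_X<1$. The image of $E=Z(f)\cap Q$ under $z\mapsto\abs{z-x}$ contains an interval, so $E$ does not have length zero. Fix $n$, and choose $f_0\in R_0(X)$ with $\abs{f_0}_X<1$ and $\abs{f-f_0}_X\le\eta_n/2$. By compactness, $f_0$ has no poles and has modulus less than $1$ on a set $Y$ obtained from $\overline\Delta$ by deleting just finitely many of our discs. Cauchy's formula gives
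\[
f_0(z)=\frac1{2\pi i}\int_{\partial Y}\frac{f_0(\zeta)}{\zeta-z}\,{\rm d}\zeta\qquad(z\in K),
\]
the integral being along finitely many circular arcs. Let $g$ be the contribution of the arcs of $\T$ and of the circles arising from $B_1,\dots,B_n$. Then $g$ is holomorphic on $V_n$, with $\abs g\le4/d_n$ there. On $K$ the other arcs contribute at most $\sum_{m>n}\varepsilon_m/d_m$, so $\abs{f-g}_K\le\eta_n$. In particular $\abs g\le\eta_n$ on $E$. For large $n$, Lemma~\ref{small}(a) applies in the component of $V_n$ containing $Q$, and gives $\abs f_Q\le2/n$. Hence $f$ vanishes on $Q$, proving (b).

For (c), suppose that $\mu$ is a non-trivial Jensen measure for $x$ with respect to $R(X)$. By (a) and Proposition~\ref{known}(b), $K$ contains both $x$ and the support of $\mu$. Each component of $\C\setminus K$ contains some $B_m$, and so meets $\C\setminus X$. By Runge's theorem, $R(X)|_K$ is dense in $R(K)$. Approximating $f\in R(K)$ uniformly, we get $\log\abs{f(x)}\le\int\log(\abs f+t)\,{\rm d}\mu$ for each $t>0$. Letting $t\to0$ shows that $\mu$ is a non-trivial Jensen measure for $R(K)$.
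\end{proof}

\begin{corollary}\label{character}
For a compact plane set $K\subseteq\Delta$, the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is the set of points of discontinuity for $R(X)$, for some compact plane set $X$ such that $R(X)$ has only trivial Jensen measures;
\item[(b)] $R(K)$ has only trivial Jensen measures, and no component of $K$ is a single point.
\end{enumerate}
In this case $X$ may be taken to be a Swiss cheese set for which $K$ is also the set of non-R-points.
\end{corollary}

\begin{proof}
If (b) holds, Theorem~\ref{prescribe} gives (a) and the last assertion. Suppose that (a) holds. Jensen measures for $R(K)$ are also Jensen measures for $R(X)$, so they are trivial. Each $x\in K$ lies in $h(J_y)$ for some $y\ne x$, and $h(J_y)\setminus\{y\}\subseteq K$. Since $h(J_y)$ is connected and $K$ is closed, $h(J_y)\subseteq K$. So the component of $K$ containing $x$ also contains $y$.
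\end{proof}

The set used in \cite[Theorem~4.7]{FY}, the product of a fat Cantor set and an interval, satisfies (b), since $R(K)=C(K)$ there. So that theorem is a special case of Corollary~\ref{character}.

\section{Peak points and integral domains}\label{peak}

Set $\rho(z)=(2-\abs z^2)^{1/2}$, so that $1\le\rho\le\sqrt2$ on $\overline\Delta$. For a compact set $X\subseteq\overline\Delta$, let
\[
W=\{(z,w)\in\C^2:z\in X,\ \abs w=\rho(z)\},
\]
and let $R(W)$ be the closure in $C(W)$ of the quotients of polynomials whose denominators have no zeros on $W$. Basener \cite{Ba} used these subsets of a sphere to give counterexamples to the peak point conjecture, which had first been disproved by Cole. It is noted in \cite{F} that non-regularity passes from $R(X)$ to $R(W)$. To obtain a uniqueness property for $R(W)$ we must also control the functions along the circles $\abs w=\rho(z)$, and for this we use the following lemma. Fourier coefficients are denoted by $\hat\psi(k)$.

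\begin{lemma}\label{Fourier}
Given $c>0$ and $n\ge0$, there is $N\in\N$ with the following property. If $\psi\in C(\T)$ has $\abs\psi_\T\le1$, vanishes on an arc of length $1/(n+1)$, and satisfies $\abs{\hat\psi(-k)}\le3e^{-ck}$ for $1\le k\le N$, then $\abs{\hat\psi(k)}\le1/(n+1)$ for $\abs k\le n$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $\psi_N$ for each $N$. After rotations, these all vanish on the same arc. A weak$^*$ cluster point $\psi\in L^\infty(\T)$ is non-zero, vanishes almost everywhere on this arc, and has $\abs{\hat\psi(-k)}\le3e^{-ck}$ for all $k\ge1$. The function $\psi^-(w)=\sum_{k\ge1}\hat\psi(-k)w^{-k}$ is holomorphic for $\abs w>e^{-c}$, and $\psi-\psi^-\in H^\infty$. So $\psi$ is the non-tangential boundary function of a bounded holomorphic function on the annulus $e^{-c/2}<\abs w<1$. Since it vanishes almost everywhere on an arc, $\psi=0$, a contradiction.
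\end{proof}

\begin{theorem}\label{Peak}
The set $X$ in Theorem~\ref{Main} can be chosen so that $R(W)$ is natural on $W$, every point of $W$ is a peak point for $R(W)$, and no non-zero function in $R(W)$ vanishes on a non-empty, relatively open subset of $W$. In particular, $R(W)$ is an integral domain with no R-points and no points of continuity.
\end{theorem}

\begin{proof}
We return to the notation of Section~\ref{main} and place one more restriction on the tolerances. Let $v_n$ be the solution of the Dirichlet problem on $X_n$ with boundary values $\log\rho$. Since $\log\rho$ is strictly superharmonic, there is $c_n>0$ with $v_n\le\log\rho-c_n$ on $L_n$. Let $N_n$ be given by Lemma~\ref{Fourier} for $c_n$ and $n$. In addition to the conditions in the proof of Theorem~\ref{Main}, we require that
\begin{equation}\label{extra}
3\eta_n2^{k/2}\le e^{-c_nk}\qquad(1\le k\le N_n).
\end{equation}

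The first two assertions follow as in \cite{Ba}, and we recall the argument. The function $(2+z\bar z_0+w\bar w_0)/4$ peaks at $(z_0,w_0)\in W$. Next let $\chi$ be a character of $R(W)$, with Jensen measure $\mu$, and put $z_0=\chi(z)$ and $w_0=\chi(w)$. The first coordinate embeds $R(X)$ in $R(W)$, so $z_0\in X$, and the projection of $\mu$ to $X$ is a Jensen measure for $z_0$. This projection is trivial, so $\mu$ is supported where $z=z_0$. Since $w$ is invertible, $\log\abs{w_0}=\int\log\abs w\,{\rm d}\mu=\log\rho(z_0)$. Thus $(z_0,w_0)\in W$, and $\chi$ is evaluation at this point.

Now let $F\in R(W)$ with $\abs F_W\le1$. For $z\in X$ and $k\in\mathbb Z$, put $\psi_z(\zeta)=F(z,\rho(z)\zeta)$ for $\zeta\in\T$, and
\[
f_k(z)=\rho(z)^{-k}\hat\psi_z(k)=\frac1{2\pi i}\int_{\abs w=\rho(z)}F(z,w)w^{-k-1}\,{\rm d}w .
\]
If $F$ is rational, the radius in this integral can be held constant locally in $z$, so $f_k$ is holomorphic near $X$. By Runge's theorem and uniform approximation, $f_k\in R(X)$ for every $F$.

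Let $1\le k\le N_n$. We have $\abs{f_{-k}}\le\rho^k\le2^{k/2}$ on $X$. By Lemma~\ref{always}(d) and \eqref{extra}, there is $g\in R_0(X_n)$ with $\abs{f_{-k}-g}\le e^{-c_nk}$ on $X_n\setminus H_n$. Then $\abs g\le2\rho^k$ on $\partial X_n$. As $\log\abs g$ is subharmonic, $\abs g\le2e^{kv_n}\le2e^{-c_nk}\rho^k$ on $L_n$. Since $\rho\ge1$, it follows that
\begin{equation}\label{decay}
\abs{\hat\psi_z(-k)}\le3e^{-c_nk}\qquad(z\in L_n\setminus H_n,\ 1\le k\le N_n).
\end{equation}

Suppose that $F$ vanishes on a non-empty, relatively open subset of $W$. Then $\psi_z$ vanishes on an arc for each $z$ in some non-empty, relatively open set $U\subseteq X$. If $z\in U\cap G$, then by \eqref{decay} Lemma~\ref{Fourier} applies to $\psi_z$ for all large $n$, and so $\psi_z=0$. Thus each $f_k$ vanishes on $U\cap G$, and by density on $U$. By Theorem~\ref{Main}, each $f_k$ is zero on $X$. Hence $F=0$.
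\end{proof}

\section{A natural algebra with exactly one non-R-point}\label{Rpoints}

Feinstein and Yang asked whether, for a natural Banach function algebra, a point which has a punctured neighbourhood consisting of R-points must be a point of continuity \cite[Question~4.8]{FY}. They noted that this is so for $R(X)$. Earlier, Feinstein and Somerset \cite[Section~4]{FS} had left open whether a Banach function algebra on its character space, or on its Shilov boundary, can have just one non-R-point. One example settles these questions. It uses the known fact that nilpotent matrices can be close to self-adjoint matrices of norm one; compare Kahan \cite{Ka}.

\begin{theorem}
There is a natural Banach function algebra $A$ on a compact plane set $X$, with Shilov boundary $X$, such that $0$ is the only non-R-point, while some non-empty, relatively open subset of $X\setminus\{0\}$ consists of points of discontinuity.
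\end{theorem}

\begin{proof}
For $n\ge2$, let $Q_n$ be the $n\times n$ matrix whose $(j,k)$ entry is $1/((k-j)\log n)$ for $k>j$ and is $0$ otherwise. We use the Euclidean operator norm. Summing over the diagonals gives $\norm{Q_n}\le(1+\log n)/\log n$. For the unit vector $\xi=n^{-1/2}(1,\dots,1)$,
\[
\langle Q_n\xi,\xi\rangle=\frac1{n\log n}\sum_{m=1}^{n-1}\frac{n-m}m\longrightarrow1 .
\]
So $\norm{Q_n}\to1$. By Hilbert's inequality, $\norm{Q_n-Q_n^*}\le\pi/\log n$. Let $T_n$ be the sum of $Q_n$ and the diagonal matrix with entries $i/(n^2+j)$, $1\le j\le n$. These entries are the eigenvalues of $T_n$. As $n$ and $j$ vary they are distinct, and they form a set $\Lambda\subseteq\C\setminus\R$ which accumulates only at $0$.

Let $\mathcal M$ be the C$^*$-algebra of bounded sequences $S=(S_n)_{n\ge2}$, where $S_n$ is an $n\times n$ matrix, and let $\mathcal M_0$ be the ideal of sequences with $\norm{S_n}\to0$. Put $T=(T_n)$ and
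\[
I=\{S\in\mathcal M_0:S_n\in\C[T_n]\text{ for all }n\},\qquad A=\overline{\C[T]+I}.
\]
Then $A$ is a commutative unital Banach algebra with closed ideal $I$, and $S_n\in\C[T_n]$ for all $S\in A$. The norm of $S+I$ is $\limsup\norm{S_n}$, so $A/I$ embeds isometrically in $\mathcal M/\mathcal M_0$. Its image is the closed unital algebra generated by $T+\mathcal M_0$, which is self-adjoint and has norm $1$. Hence $A/I\cong C(\Sigma)$, where $\Sigma\subseteq\R$ is compact and contains a non-zero point, and $T$ corresponds to the coordinate function.

For $\lambda\in\Lambda$, let $e_\lambda\in I$ be the spectral idempotent for $\lambda$ of the relevant $T_n$. The ideal $Ae_\lambda$ is one-dimensional, so exactly one character is non-zero at $e_\lambda$, and it sends $T$ to $\lambda$. The $e_\lambda$ span a dense subspace of $I$, so the remaining characters are those of $A/I$. Therefore $\chi\mapsto\chi(T)$ is a continuous bijection, and hence a homeomorphism, from the character space onto $X=\Sigma\cup\Lambda$. By compactness, $0\in\Sigma$.

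Each $T_n$ is diagonalisable, so $S_n=0$ whenever the Gelfand transform of $S\in A$ vanishes at the eigenvalues of $T_n$. Thus $A$ is semisimple, and we regard it as a natural Banach function algebra on $X$. It contains the polynomials, which are dense in $C(X)$ by Lavrentiev's theorem, so its Shilov boundary is $X$.

If $S\in J_0$, then $S$ vanishes at all but finitely many points of $\Lambda$, so $S_n=0$ for large $n$, and $S\in I$. Hence $h(J_0)\supseteq\Sigma$. So $0$ is not an R-point, and the non-empty, relatively open set $U=\Sigma\setminus\{0\}$ consists of points of discontinuity.

Finally, let $x\in X\setminus\{0\}$ and $y\in X\setminus\{x\}$. We need an element of $J_x\setminus M_y$. If $x\in\Lambda$, use $1-e_x$. If $x\in U$ and $y\in\Lambda$, use $e_y$. If $x\in U$ and $y\in\Sigma$, lift to $A$ a function in $C(\Sigma)$ which vanishes near $x$ but not at $y$. Thus $x$ is an R-point.
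\end{proof}

In this example the set of points of discontinuity is not closed. This leads to a problem which Corollary~\ref{character} leaves open.

\begin{question}
Which non-closed sets, if any, can be the set of points of discontinuity for an algebra $R(X)$ with only trivial Jensen measures?
\end{question}

\end{document}
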